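\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,bm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\nc}{\newcommand}
\nc{\lm}{\lambda} \nc{\om}{\omega} \nc{\kp}{\varkappa} \nc{\g}{\gamma}
\nc{\al}{\alpha} \nc{\ze}{\zeta} \nc{\ve}{\varepsilon}
\nc{\ZN}{\mathbb{Z}_N}
\nc{\bu}{{\bf u}} \nc{\bv}{{\bf v}} \nc{\bt}{{\bf t}} \nc{\bs}{{\bm\sigma}}
\nc{\cA}{{\cal A}} \nc{\cC}{{\cal C}} \nc{\cD}{{\cal D}} \nc{\cG}{{\cal G}}
\nc{\cJ}{{\cal J}} \nc{\cL}{{\cal L}} \nc{\cN}{{\cal N}} \nc{\cS}{{\cal S}}
\nc{\cT}{{\cal T}} \nc{\cY}{{\cal Y}}
\nc{\col}[2]{\begin{pmatrix}#1\\ #2\end{pmatrix}}
\nc{\adj}{\mathop{\rm adj}}
\nc{\Proof}{\noindent{\it Proof}. }
\nc{\QED}{\hfill$\Box$\medskip}

\begin{document}
\begin{center}
\LARGE{Spin operators and order parameter of\\ Baxter--Bazhanov--Stroganov $\tau^{(2)}(t_q)$ model\\
with fixed-spin boundary conditions}
\end{center}
\begin{center}
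Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We find how the spin operators act on the eigenvectors of the inhomogeneous $N$-state
Baxter--Bazhanov--Stroganov (BBS) model with fixed-spin boundary conditions. The spin at distance $k$
from the boundary is a ratio of two explicit shift operators. As a consequence, the expectation value
of any power of this spin, in any eigenstate of a finite chain, is a ratio of two $k\times k$ Hankel
determinants. For a three-parameter family of homogeneous models we prove that it converges in the bulk
to the chiral Potts value $(1-k'^2)^{r(N-r)/2N^2}$. For the Ising-like $\mathbb{Z}_N$ (free parafermion)
chain the formula becomes a principal minor of a fractional power of a Jacobi matrix. It gives the
magnetization profile at all positive couplings, with a product formula at the critical point.
\end{abstract}

\section{Introduction}

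The Baxter--Bazhanov--Stroganov (BBS) model, or $\tau^{(2)}(t_q)$ model \cite{BaxInv,BS,B_tau},
has a very simple spectrum when its boundary spins are fixed. Each eigenvalue of the transfer-matrix is
a product of linear factors, and each factor takes one of $N$ values. Iorgov, Shadura and Tykhyy
\cite{IST} constructed the corresponding eigenvectors by separation of variables, as nested sums of
products of cyclic functions. Later Fendley \cite{Fen} explained the spectrum of the associated
Ising-like $\ZN$ chain \cite{BaxterZN} in terms of free parafermions. Baxter \cite{BaxPf} and Au-Yang and
Perk \cite{AP} extended his shift operators to the open BBS model.

For $N>2$ neither description has so far led to the magnetization. In the open $\ZN$ chain one knows
the expectation values that follow by differentiating the energy \cite{LHBZ,PC}, and the lack of
an analog of the Wick expansion is named in \cite{LHBZ} as the obstacle to going further.
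For the periodic BBS model, matrix elements of local operators have been expressed through
solutions of the Baxter equations \cite{GIPST,GMN}, but for $N>2$ these solutions are in general not explicit.
Recently Liu and Batchelor \cite{LB} observed numerically, for $N=3,4$, that the order parameter of the
periodic $\ZN$ chain agrees in its ordered phase with the chiral Potts expression
\begin{equation}\label{AMPT}
(1-k'^2)^{r(N-r)/2N^2}
\end{equation}
at $r=1$, with $k'^2$ equal to the $N$th power of the transverse field. For the chiral Potts model itself,
\eqref{AMPT} was conjectured in \cite{AMPT} and derived by Baxter \cite{BaxOP} under analyticity
assumptions. Algebraic derivations based on the superintegrable case were given in
\cite{BaxDet,ISTPG,APmag}. The closest relative of our result is Baxter's determinant \cite{BaxDet}
for the magnetization of the superintegrable model on a finite cylinder. That determinant represents
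a ratio of partition functions of a homogeneous lattice, whereas we deal with individual eigenvectors of an
inhomogeneous one.

In this paper we find the matrices of all spin operators in the basis of the eigenvectors of \cite{IST}
(Theorem~\ref{th1}). We then evaluate their diagonal elements as ratios of Hankel determinants
(Theorem~\ref{th2}). Both results hold for every $N$, every length of the chain, every site and every
eigenstate, under an explicit genericity condition on the inhomogeneous parameters. For the homogeneous
model we deduce \eqref{AMPT} with an exponentially small remainder (Theorem~\ref{th3}), using neither
analyticity assumptions nor $Z$-invariance. The last section treats the Ising-like $\ZN$ chain in the
ordered, critical and disordered regimes (Theorem~\ref{th4}).

The method is a quantum version of Stieltjes' reconstruction of a continued fraction from its moments,
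which Moser \cite{Moser} used for the open Toda chain. The shift operators that replace the Hankel
determinants are, up to normalization, the degenerate Macdonald operators of Di~Francesco and Kedem
\cite{DFK}, taken at a root of unity.

\section{Quantum chain formulation of BBS model}

Let $N\ge2$ and $\om=e^{2\pi{\rm i}/N}$. To each site $k=0,1,\ldots,n$ we attach a space
${\cal V}_k=\mathbb{C}^N$ with operators $\bu_k|\g\rangle=\om^\g|\g\rangle$ and
$\bv_k|\g\rangle=|\g+1\rangle$, $\g\in\ZN$, so that $\bu_k\bv_k=\om\bv_k\bu_k$.
The right boundary spin $\bu_{n+1}=\om^{\g_{n+1}}$ is a number. We use the parameters
$a_k,b_k,c_k,d_k,\kp_k$ of \cite{IST} and put $\beta_k=b_k/\kp_k$, $\delta_k=d_k/\kp_k$.
The cyclic $L$-operator is
\begin{align}
L_k(\lm)&=\begin{pmatrix}1+\lm\kp_k\bv_k&\lm\bu_k^{-1}(a_k-b_k\bv_k)\\
\bu_k(c_k-d_k\bv_k)&\lm a_kc_k+\bv_kb_kd_k/\kp_k\end{pmatrix}\nonumber\\
&=\col{1}{c_k\bu_k}\big(1,\ \lm a_k\bu_k^{-1}\big)
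+\kp_k\col{\lm}{-\delta_k\bu_k}\big(1,\ -\beta_k\bu_k^{-1}\big)\,\bv_k .\label{L}
\end{align}
For $1\le k\le n+1$ define
\begin{equation}\label{AC}
\col{A_k(\lm)}{C_k(\lm)}=L_k(\lm)\cdots L_n(\lm)\col{1}{c_{n+1}\bu_{n+1}},
\end{equation}
\begin{equation}\label{tk}
\bt_k(\lm)=\big(1,\ \lm a_0\bu_0^{-1}\big)L_1(\lm)\cdots L_{k-1}(\lm)\col{1}{c_k\bu_k}.
\end{equation}
The polynomials $A_k$ and $C_k$ have degree at most $n+1-k$. The constant term of $L_j$ is lower triangular
and its linear term is upper triangular. Hence $A_k(0)=1$ and
\begin{equation}\label{U}
\bt_k(\lm)=1+\cdots+\lm^kU_k,\qquad U_k=g_1\cdots g_k\,\bu_0^{-1}\bu_k,\qquad g_j=a_{j-1}c_j .
\end{equation}
The transfer-matrix of the model is
\[
\bt(\lm)=\bt_{n+1}(\lm)=A_1(\lm)+\lm a_0\bu_0^{-1}C_1(\lm).
\]
It acts in ${\cal V}={\cal V}_0\otimes\cdots\otimes{\cal V}_n$ and commutes with $\bu_0$. Its restriction
to the subspace $\bu_0=\om^{\g_0}$ is the transfer-matrix $\bt^{\rm B}(\lm)$ of \cite{IST} with boundary
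spins $\g_0$ and $\g_{n+1}$.

We need two standard facts about products of the operators \eqref{L}. They apply to $A_1$, $C_1$ and $\bt$,
which are entries of the first columns of $L_1\cdots L_{n+1}$ and $L_0\cdots L_{n+1}$ at
$\kp_0=\kp_{n+1}=0$. The first is the intertwining relation with the six-vertex $R$-matrix \cite{BS,IST}.
It shows that each of $\bt(\lm)$ and $C_1(\lm)$ is a commuting family, and that
\begin{equation}\label{exAC}
\om(\nu-\lm)A_1(\nu)C_1(\lm)=(\nu-\om\lm)C_1(\lm)A_1(\nu)-(1-\om)\nu\,C_1(\nu)A_1(\lm).
\end{equation}
The second is Tarasov's averaging theorem (\cite{Tarasov}, Proposition~1.5; see also \cite{IST}).
Put $\ze=-(-\lm)^N$ and
\begin{equation}\label{cL}
\cL_k(\ze)=\col{1}{c_k^N}\big(1,\ \ze a_k^N\big)+\kp_k^N\col{\ze}{-\delta_k^N}\big(1,\ -\beta_k^N\big),
\qquad \col{\cA_k}{\cC_k}=\cL_k\cdots\cL_n\col{1}{c_{n+1}^N}.
\end{equation}
The theorem gives
\begin{equation}\label{av}
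\prod_{s\in\ZN}C_1(\om^s\lm)=\cC_1(\ze),\qquad
\prod_{s\in\ZN}\bt(\om^s\lm)=\cT(\ze):=\cA_1(\ze)+\ze a_0^N\cC_1(\ze).
\end{equation}
Note that $\det\cL_k(\ze)=\kp_k^N(\ze a_k^N+\beta_k^N)(\ze c_k^N+\delta_k^N)$. We introduce the monic polynomials
\begin{equation}\label{pq}
p(X)=X^{n+1}\cT(-1/X)=\prod_{j=1}^{n+1}(X-X_j),\qquad q(X)=X^n\cA_1(-1/X),
\end{equation}
and write $\ze_j=-1/X_j$ for the zeros of $\cT$.

We call the chain {\it regular} if $a_0,\ldots,a_n$, $c_1,\ldots,c_{n+1}$, $\kp_1,\ldots,\kp_n$ are nonzero,
the $X_j$ are distinct, and $\det\cL_k(\ze_j)\ne0$ for all $1\le k\le n$ and all $j$. The $X_j$ are then nonzero, since their
product is $(g_1\cdots g_{n+1})^N$. Generic chains are regular, and regularity is assumed throughout.

The case $b_k=d_k=0$ will be called Ising-like. In this case, eliminating $\cC_k$ from \eqref{cL} gives
\[
\cA_k=\big(1+\ze(\kp_k^N+g_{k+1}^N)\big)\cA_{k+1}-\ze^2g_{k+1}^N\kp_{k+1}^N\cA_{k+2},\qquad 0\le k\le n,
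\]
where $\cA_0=\cT$, $\cA_{n+1}=1$ and $\kp_0=\kp_{n+1}=0$. This is the recursion for the lower right minors of
$1+\ze\cJ$, where $\cJ$ is the $(n+1)\times(n+1)$ Jacobi matrix
\begin{equation}\label{J}
\cJ_{jj}=g_j^N+\kp_{j-1}^N,\qquad \cJ_{j,j+1}=\cJ_{j+1,j}=(g_j\kp_j)^{N/2}.
\end{equation}
Therefore
\begin{equation}\label{weyl}
p(X)=\det(X-\cJ),\qquad q(X)/p(X)=\big((X-\cJ)^{-1}\big)_{11}\qquad (b_k=d_k=0).
\end{equation}

\section{Action of spin operators on the eigenvectors of $\bt(\lm)$}

\subsection{Eigenvalues and shift operators}

Fix roots $\ve_j$ with $\ve_j^N=X_j$. For $\bs=(\sigma_1,\ldots,\sigma_{n+1})\in(\ZN)^{n+1}$ we write
\[
x_j=\ve_j\om^{\sigma_j},\qquad \lm_j=-1/x_j .
\]
For $I\subset\{1,\ldots,n+1\}$, the label $\bs-I$ is obtained from $\bs$ by subtracting $1$ from each $\sigma_i$,
$i\in I$. A subscript $I$ denotes a product over $I$, as in $x_I=\prod_{i\in I}x_i$. Let
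$\Gamma(\lm)=\bv_0C_1(\lm)$.

The next lemma is known in substance: see \cite{B_tau,IST} for the spectrum and \cite{Fen,BaxPf,AP} for
shift operators. We include a proof in the form needed below.

\begin{lemma}\label{lem1}
The space ${\cal V}$ has a basis $\Phi_\bs$, $\bs\in(\ZN)^{n+1}$, unique up to normalization, with
\begin{equation}\label{eig}
\bt(\lm)\Phi_\bs=\prod_{j=1}^{n+1}(1+\lm x_j)\,\Phi_\bs .
\end{equation}
The operators $G_i$ defined by $G_i\Phi_\bs=\Gamma(\lm_i)\Phi_\bs$ commute with each other, satisfy
$G_i^N=\cC_1(\ze_i)\ne0$, and map $\Phi_\bs$ to a multiple of $\Phi_{\bs-\{i\}}$.
\end{lemma}

\Proof The commuting family $\bt(\lm)$ has a common eigenvector $\Phi$. By \eqref{av} and $\bt(0)=1$, its
eigenvalue is of the form \eqref{eig} for some $\bs$. From \eqref{exAC} and
$\bu_0^{-1}\bv_0=\om^{-1}\bv_0\bu_0^{-1}$ we get
\[
\om(\nu-\lm)\,\bt(\nu)\Gamma(\lm)=(\nu-\om\lm)\,\Gamma(\lm)\bt(\nu)-(1-\om)\nu\,\Gamma(\nu)\bt(\lm).
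\]
At $\lm=\lm_i$ the last term annihilates $\Phi$. So $\Gamma(\lm_i)\Phi$ satisfies \eqref{eig} with the zero
$\lm_i$ replaced by $\om\lm_i$, that is, with $\sigma_i$ replaced by $\sigma_i-1$.

If $\cC_1(\ze_i)$ vanished, then so would $\cA_1(\ze_i)$. This is impossible because all $\cL_k(\ze_i)$ are
invertible. By \eqref{av} the operator $\Gamma(\lm_i)$ is therefore invertible. Thus all $N^{n+1}=\dim{\cal V}$ different
polynomials \eqref{eig} occur as eigenvalues. The remaining statements follow from \eqref{av} and
$[\Gamma(\lm),\Gamma(\nu)]=0$. \QED

The spectrum is simple, so the $\Phi_\bs$ agree up to normalization with the eigenvectors of \cite{IST}, where
$1/\ve_j$ is denoted $s_j$. The left boundary spin of $\Phi_\bs$ is determined by
\begin{equation}\label{top}
U_{n+1}\Phi_\bs=x_1\cdots x_{n+1}\Phi_\bs .
\end{equation}

\subsection{Relations for the transfer-matrices $\bt_k(\lm)$}

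For $1\le k\le n$ put
\[
F_j(\lm)=\kp_j(\om\lm a_j+\beta_j)(\lm c_j+\delta_j),\qquad
D_k(\lm)=(\lm c_k+\delta_k)\prod_{j=1}^{k-1}F_j(\lm),
\]
\[
S_k(\lm)=-\kp_k\bv_0\big(\bu_kA_{k+1}(\lm)-\beta_kC_{k+1}(\lm)\big)\bv_1\cdots\bv_k .
\]
The operator polynomial $S_k$ has degree at most $n-k$. The average of the scalar polynomial $D_k$ is
\[
\cD_k(\ze)=\prod_{s\in\ZN}D_k(\om^s\lm)=(\ze c_k^N+\delta_k^N)\prod_{j=1}^{k-1}\det\cL_j(\ze),
\]
so $D_k(\lm_i)\neq0$ by regularity.

\begin{lemma}\label{lem2}
For all $\bs$ and $i$,
\begin{equation}\label{key}
\bt_k(\om\lm_i)\,G_i\Phi_\bs=D_k(\lm_i)\,S_k(\lm_i)\,\Phi_\bs .
\end{equation}
\end{lemma}

\Proof Write $\adj\left(\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right)=
\left(\begin{smallmatrix}D&-B\\-C&A\end{smallmatrix}\right)$. Multiplying out gives the quantum determinant relation
\[
\adj L_j(\om\lm)\cdot L_j(\lm)=F_j(\lm)\,\bv_j\cdot{\bf 1}.
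\]
Let $T=L_1\cdots L_{k-1}$. Entries at different sites commute, so $\adj T=\adj L_{k-1}\cdots\adj L_1$. By
\eqref{L} we also have $(-c_k\bu_k,\,1)L_k(\lm)=-\kp_k(\lm c_k+\delta_k)(\bu_k,\,-\beta_k)\bv_k$. Hence
\[
\bv_0\,(-c_k\bu_k,\ 1)\,\adj T(\om\lm)\col{A_1(\lm)}{C_1(\lm)}=D_k(\lm)S_k(\lm).
\]
We apply this identity to $\Phi_\bs$ at $\lm=\lm_i$. Since $\bt(\lm_i)\Phi_\bs=0$, we may replace $A_1(\lm_i)$ by
$-\lm_ia_0\bu_0^{-1}C_1(\lm_i)$. The left-hand side becomes
\[
\bv_0\,\big(1,\ \lm_ia_0\bu_0^{-1}\big)\,T(\om\lm_i)\col{1}{c_k\bu_k}C_1(\lm_i)\Phi_\bs .
\]
This equals $\bt_k(\om\lm_i)\Gamma(\lm_i)\Phi_\bs$, because $\bv_0\bu_0^{-1}=\om\bu_0^{-1}\bv_0$. \QED

We shall eliminate $S_k$ from \eqref{key} by divided differences,
\[
[\,\varphi(\lm)\,]_I=\sum_{i\in I}\frac{\varphi(\lm_i)}{\prod_{j\in I\setminus\{i\}}(\lm_i-\lm_j)} .
\]
For $|I|=m$ one has
\begin{equation}\label{dd}
[\lm^{-1}]_I=(-1)^{m-1}/\lm_I=-x_I,\qquad [\lm^l]_I=0\quad(0\le l\le m-2),\qquad[\lm^{m-1}]_I=1 .
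\end{equation}
Let $f$ and $h$ be scalar functions, finite and nonzero at all points $\om^s\lm_i$. Define operators $M_m[f]$ by
\[
M_m[f]\,\Phi_\bs=\sum_{|I|=m}\Psi_I,\qquad
\Psi_I=\frac{\prod_{i\in I}f(\lm_i)}{\prod_{i\in I,\,j\notin I}(\lm_i-\lm_j)}\;G_I\Phi_\bs .
\]

\begin{lemma}\label{lem3}
For $1\le m\le n+1$, with $J^c$ denoting the complement of $J$,
\begin{equation}\label{sum}
(-1)^{m-1}\sum_{|I|=m}\left[\frac{h(\lm)\,\bt_k(\om\lm)}{f(\lm)D_k(\lm)}\right]_I\Psi_I
=\sum_{|J|=m-1}\big[h(\lm)S_k(\lm)\big]_{J^c}\,\Psi_J .
\end{equation}
\end{lemma}

\Proof The right-hand side is a sum over pairs $(J,i)$ with $i\notin J$. Put $I=J\cup\{i\}$. The vector
$G_J\Phi_\bs$ is an eigenvector whose $i$th zero is still $\lm_i$. So Lemma~\ref{lem2} gives
$S_k(\lm_i)G_J\Phi_\bs=\bt_k(\om\lm_i)G_I\Phi_\bs/D_k(\lm_i)$. The denominator of the term $(J,i)$ is
\[
\prod_{l\notin I}(\lm_i-\lm_l)\prod_{j\in J,\,l\notin J}(\lm_j-\lm_l)
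=(-1)^{m-1}\prod_{j\in I\setminus\{i\}}(\lm_i-\lm_j)\prod_{j\in I,\,l\notin I}(\lm_j-\lm_l).
\]
Summing first over $i\in I$ and then over $I$, we obtain the left-hand side. \QED

\subsection{Formula for the spin operators}

Put $M_k=M_k[\lm/D_k(\lm)]$ and $M'_k=M_k[-1/D_k(\lm)]$. To write down their matrices, fix $k$ and choose numbers
$\theta_i$ with
\begin{equation}\label{theta}
\theta_i^N=\ze_i\,\cC_1(\ze_i)/\cD_k(\ze_i).
\end{equation}
By Lemma~\ref{lem1}, the $n+1$ maps $\Phi_\bs\mapsto\lm_iG_i\Phi_\bs/(\theta_iD_k(\lm_i))$ commute, and their $N$th powers
are the identity. We can therefore normalize the eigenvectors so that these maps are
$\Phi_\bs\mapsto\Phi_{\bs-\{i\}}$. Then
\begin{equation}\label{M}
M_k\Phi_\bs=\sum_{|I|=k}\frac{\theta_I\;\Phi_{\bs-I}}{\prod_{i\in I,\,j\notin I}(\lm_i-\lm_j)},\qquad
M'_k\Phi_\bs=\sum_{|I|=k}\frac{\theta_I\,x_I\;\Phi_{\bs-I}}{\prod_{i\in I,\,j\notin I}(\lm_i-\lm_j)} .
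\end{equation}
We also define
\begin{equation}\label{W}
W_I=\frac{\theta_I^N}{\prod_{i\in I,\,j\notin I}(\ze_i-\ze_j)},\qquad Z_k=\sum_{|I|=k}W_I .
\end{equation}
Sums of this kind are Hankel determinants. Indeed, for distinct $y_i$ and arbitrary $\xi_i$, the Cauchy--Binet formula gives
\begin{equation}\label{CB}
\sum_{|I|=k}\frac{\xi_I}{\prod_{i\in I,\,j\notin I}(y_i-y_j)}
=(-1)^{k(k-1)/2}\det\left(\sum_{i=1}^{n+1}\frac{\xi_i\,y_i^{\,l+m}}{\prod_{j\ne i}(y_i-y_j)}\right)_{l,m=0}^{k-1}.
\end{equation}

The following theorem, together with \eqref{M}, gives all matrix elements of the spin operators between the eigenvectors.

\begin{theorem}\label{th1}
For a regular chain and $1\le k\le n$ we have $M_k^N=Z_k\cdot{\bf 1}$ and $Z_k\ne0$. The spin operator
$U_k=g_1\cdots g_k\,\bu_0^{-1}\bu_k$ equals $M_k^{-1}M'_k$, and for $0\le r\le N$
\begin{equation}\label{Ur}
U_k^r=Z_k^{-1}\,\om^{kr(r-1)/2}\,M_k^{N-r}\,(M'_k)^r .
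\end{equation}
\end{theorem}

\Proof {\it Step 1: elimination of $S_k$.} In \eqref{sum} take $m=k$, $h=1$ and $f=\lm/D_k$. Then $|J^c|=n+2-k$ and
$\deg S_k\le n-k$, so the right-hand side vanishes. By \eqref{U} and \eqref{dd},
$[\bt_k(\om\lm)/\lm]_I=\om^kU_k-x_I$. Hence
\begin{equation}\label{UM}
M'_k=\om^k\,U_kM_k .
\end{equation}
The next two steps establish that
\begin{equation}\label{ab}
M_kM'_k=\om^kM'_kM_k,\qquad M_k^N\ \mbox{is a scalar operator}.
\end{equation}
The first of these relations is one of the $q$-commutation relations of \cite{DFK}. Our argument proves both at once.

{\it Step 2: proof of \eqref{ab} for Ising-like chains.} Let $b_j=d_j=0$ for all $j$, and let $\propto$ denote equality up to a
nonzero constant. Then $D_k\propto\lm^{2k-1}$, so that
\[
M_k\propto M_k[\lm^{2-2k}],\qquad M'_k\propto M_k[\lm^{1-2k}].
\]
By \eqref{dd}, $M_1[1]$ is the coefficient of $\lm^n$ in $\Gamma(\lm)$, namely
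$\bv_0\,c_{n+1}\bu_{n+1}\prod_{j=1}^na_jc_j$. Thus $M_1\propto\bv_0$.

For $k<n$ take $m=k+1$, $h=1/\lm$ and $f=\lm^{-2k}$ in \eqref{sum}. The left-hand side is proportional to
$U_kM_{k+1}\Phi_\bs$. On the right-hand side $|J^c|=n+1-k$, and so
\[
[S_k(\lm)/\lm]_{J^c}=-x_{J^c}S_k(0)\ \propto\ x_1\cdots x_{n+1}\,\lm_J\;\bu_k\bv_0\bv_1\cdots\bv_k .
\]
Using \eqref{top} and \eqref{UM}, we get
\[
U_kM_{k+1}\ \propto\ \bu_k\bv_0\bv_1\cdots\bv_k\;U_kM_k\;U_{n+1}.
\]
By induction, $M_k$ is proportional to $\bv_0^k$ times a monomial in $\bu_0,\ldots,\bu_{k-1}$ and
$\bv_1,\ldots,\bv_{k-1}$. Therefore $M_k^N$ is scalar and $M_kU_k=\om^kU_kM_k$. With \eqref{UM} this gives \eqref{ab}.

{\it Step 3: proof of \eqref{ab} for all regular chains.} For given $n$ and $k$, the matrices \eqref{M} depend on the chain only
through the $\ve_i$ and $\theta_i$. So \eqref{ab} is a system of identities that are rational in the $\ve_i$ and
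homogeneous polynomial in the $\theta_i$.

Take distinct $\ve_i>0$ and any $\pi_i>0$ with $\sum_i\pi_i=1$. Consider the measure with masses $\pi_i$ at the
points $X_i=\ve_i^N$. The recursion coefficients of its orthonormal polynomials form a Jacobi matrix $\cJ$ with
positive off-diagonal entries and with $((X-\cJ)^{-1})_{11}=\sum_i\pi_i/(X-X_i)$. This matrix is positive
definite. Its Cholesky factor is bidiagonal with positive entries, so $\cJ$ has the form \eqref{J} with
$g_j,\kp_j>0$. The Ising-like chain with $a_{j-1}=g_j$ and $c_j=1$ is regular, and $q(X_i)=\pi_ip'(X_i)$ by \eqref{weyl}.
Since $\ze_ia_0^N\cC_1(\ze_i)=-\cA_1(\ze_i)$, for this chain
\[
\theta_i^N={\rm const}\cdot X_i^{2k-1-n}\,p'(X_i)\,\pi_i ,
\]
with a nonzero constant independent of $i$.

By Step~2, \eqref{ab} holds for these $\theta_i$. By homogeneity we may drop both the constant and the condition
$\sum_i\pi_i=1$. The $\theta_i$ then range independently over infinite sets, so \eqref{ab} holds for all complex
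$\theta_i$. Being rational in the $\ve_i$, it extends from positive $\ve_i$ to all nonzero $\ve_i$ with distinct
$N$th powers.

{\it Step 4: diagonal elements.} Expand $M_k^{N-r}(M'_k)^r\Phi_\bs$ by \eqref{M} as a sum over sequences
$I_1,\ldots,I_N$ of subsets. In a given term, $\sigma_i$ decreases by the number of subsets containing $i$. This
number lies between $0$ and $N$. The term is proportional to $\Phi_\bs$ only if it is $0$ or $N$ for every $i$,
that is, only if $I_1=\cdots=I_N=I$.

Along such a sequence, $\lm_i$ with $i\in I$ runs over all the values $\om^s\lm_i$, and $\lm_j$ with $j\notin I$ does not change. We have
$\prod_s(\om^s\lm_i-\lm_j)=\ze_i-\ze_j$. The $r$ factors $M'_k$ contribute in addition
$x_I,\ \om^{-k}x_I,\ \ldots,\ \om^{-k(r-1)}x_I$. So the diagonal element is
\begin{equation}\label{diag}
\big(M_k^{N-r}(M'_k)^r\big)_{\bs\bs}=\om^{-kr(r-1)/2}\sum_{|I|=k}W_I\,x_I^r .
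\end{equation}
At $r=0$ this and \eqref{ab} give $M_k^N=Z_k\cdot{\bf 1}$.

{\it Step 5: $Z_k\ne0$.} Define polynomials in $\ze$ by
\[
\cN=\begin{pmatrix}1&\ze a_0^N\\0&1\end{pmatrix}\cL_1\cdots\cL_{k-1},\qquad
\col{\cT_k}{\cY_k}=\cN\col{1}{c_k^N},\qquad \cS_k=-\kp_k^N(\cA_{k+1}-\beta_k^N\cC_{k+1}).
\]
Here $\deg\cT_k=k$, $\cT_k(0)=1$ and $\deg\cS_k\le n-k$. The matrix $\cN$ maps $(\cA_k,\cC_k)^T$ to $(\cT,\cC_1)^T$.
Taking the determinant formed by the two columns, we find
\begin{equation}\label{pade}
\cT_k\,\cC_1-\cD_k\,\cS_k=\cY_k\,\cT .
\end{equation}
The polynomials $\cT_k,\cY_k,\cS_k$ have no common zero. At such a zero we would have $\det\cN=0$. By \eqref{cL} the column
$(\cA_k,\cC_k)^T$ would be proportional to $(1,c_k^N)^T$, so $\cT$ would vanish too, contrary to regularity.

Suppose that $Z_k=0$. By \eqref{CB} there is a polynomial $Q_0\neq0$ of degree less than $k$ such that
\[
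\sum_i\frac{\theta_i^NQ_0(\ze_i)\,\ze_i^l}{\prod_{j\ne i}(\ze_i-\ze_j)}=0,\qquad 0\le l<k .
\]
This means that the polynomial $S$ interpolating the values $\theta_i^NQ_0(\ze_i)$ at the points $\ze_i$ has degree at most
$n-k$. Put $Q=\ze Q_0$. By \eqref{theta}, $Q\,\cC_1-\cD_kS=Y\cT$ for some polynomial $Y$. Combining this with \eqref{pade} gives
\[
\cD_k\,(Q\cS_k-\cT_kS)=(\cT_kY-Q\cY_k)\,\cT .
\]
The polynomial $Q\cS_k-\cT_kS$ has degree at most $n$ and vanishes at the $n+1$ points $\ze_i$. So both sides are zero, and
$\cT_k$ divides $Q\cS_k$ and $Q\cY_k$. Hence $\cT_k$ divides $Q$. This is impossible, since $Q\ne0$, $\deg Q\le k$ and $Q(0)=0$.

Thus $M_k$ is invertible. Now \eqref{UM} and \eqref{ab} give $M'_k=M_kU_k=\om^kU_kM_k$. Therefore
$(M'_k)^r=\om^{-kr(r-1)/2}M_k^rU_k^r$, and \eqref{Ur} follows. \QED

\section{Expectation values of spin operators}

Let $\langle O\rangle_\bs$ be the diagonal element of an operator $O$ in the basis $\Phi_\bs$. It is the matrix
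element of $O$ between the left and right eigenvectors with label $\bs$, divided by their scalar product, and it does not depend on
normalizations. With $p$ and $q$ from \eqref{pq}, define
\begin{equation}\label{w}
w^{(k)}_i=\frac{q(X_i)}{p'(X_i)\,R_k(X_i)},\qquad
R_k(X)=\prod_{j=1}^{k}\big(c_j^N-\delta_j^NX\big)\prod_{j=1}^{k-1}\big(a_j^N-\beta_j^NX\big).
\end{equation}
These weights do not depend on the eigenstate.

\begin{theorem}\label{th2}
For a regular chain, every $\bs\in(\ZN)^{n+1}$, $1\le k\le n$ and $0\le r\le N$,
\begin{equation}\label{main}
\big\langle(\bu_0^{-1}\bu_k)^r\big\rangle_\bs=\frac{1}{(g_1\cdots g_k)^r}\;
\frac{\det\Big(\sum_{i=1}^{n+1}w^{(k)}_i\,(\ve_i\om^{\sigma_i})^r\,X_i^{\,l+m}\Big)_{l,m=0}^{k-1}}
{\det\Big(\sum_{i=1}^{n+1}w^{(k)}_i\,X_i^{\,l+m}\Big)_{l,m=0}^{k-1}}\,,
\end{equation}
and the denominator is nonzero.
\end{theorem}

\Proof By \eqref{Ur} and \eqref{diag}, $\langle U_k^r\rangle_\bs=\sum_IW_Ix_I^r\big/\sum_IW_I$. It remains to
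express $W_I$ through the $X_i$. We have
\[
\ze_i\cC_1(\ze_i)=-a_0^{-N}X_i^{-n}q(X_i),\qquad
\cD_k(-1/X)=-(\kp_1\cdots\kp_{k-1})^NX^{1-2k}R_k(X),
\]
\[
\prod_{i\in I,\,j\notin I}\frac1{\ze_i-\ze_j}=
\frac{(X_1\cdots X_{n+1})^k\,X_I^{\,n+1-2k}}{\prod_{i\in I,\,j\notin I}(X_i-X_j)} .
\]
The powers of $X_I$ cancel in \eqref{W}. Up to a nonzero factor independent of $I$,
\[
W_I=\prod_{i\in I}\frac{q(X_i)}{R_k(X_i)}\prod_{i\in I,\,j\notin I}\frac1{X_i-X_j} .
\]
Applying \eqref{CB} to both sums, we obtain \eqref{main}. The denominator is a nonzero multiple of $Z_k$. \QED

\section{Order parameter of the homogeneous BBS model}

Let the parameters be independent of the site, with $a_0=a$ and $c_{n+1}=c$. After a rescaling of $\lm$ and a diagonal change of basis
in the auxiliary space we may take $a=c=1$. We parametrize the remaining three constants by
\begin{equation}\label{par}
\kp^N=\frac{(\mu+s_1)(\mu+s_2)}{(1+\mu s_1)(1+\mu s_2)},\qquad
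\beta^N=\frac{s_1(1+\mu s_2)}{\mu+s_1},\qquad\delta^N=\frac{s_2(1+\mu s_1)}{\mu+s_2},
\end{equation}
and consider the domain
\begin{equation}\label{dom}
0<\mu<1,\qquad -1<s_1,s_2<1,\qquad s_1,s_2\ne-\mu .
\end{equation}
The number $\mu$ plays the role of the modulus $k'$ in \eqref{AMPT}. In terms of the original parameters,
\[
1-\mu^2=\frac{(1-\kp^N)(1-b^Nd^N/\kp^N)}{(1-b^N)(1-d^N)} .
\]

\begin{theorem}\label{th3}
In the domain \eqref{dom} the chain is regular for every $n$, and all $X_j$ are positive. Let $\langle\,\cdot\,\rangle$
refer to the eigenvector with all $x_j>0$. There is $\eta<1$, depending only on $\mu,s_1,s_2$, such that for
$0\le r\le N$
\begin{equation}\label{op}
\big\langle(\bu_0^{-1}\bu_k)^r\big\rangle=(1-\mu^2)^{r(N-r)/2N^2}+O\big(\eta^k+\eta^{n-k}\big)
\end{equation}
as $k$ and $n-k$ tend to infinity in an arbitrary way.
\end{theorem}

By \eqref{eig}, this eigenvector has the eigenvalue of largest modulus for $\lm>0$. By \eqref{top} it has
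equal boundary spins, $\g_0=\g_{n+1}$.
\medskip

\Proof {\it Step 1: the zeros and the weights.} Put
\[
K=\frac1{(1+\mu s_1)(1+\mu s_2)},\qquad X=K(1+\mu z)(1+\mu/z),
\]
\[
e(z)=(1-s_1z)(1-s_2z),\qquad B(z)=\frac{z^2e(1/z)}{e(z)}=\frac{(z-s_1)(z-s_2)}{(1-s_1z)(1-s_2z)} .
\]
By \eqref{cL}, the matrix $\cG=X\cL(-1/X)$ factorizes as
\[
\cG=\begin{pmatrix}1&-\kp^N\\1&-\kp^N\delta^NX\end{pmatrix}\begin{pmatrix}X&-1\\1&-\beta^N\end{pmatrix}.
\]
Substituting \eqref{par}, we find
\[
{\rm tr}\,\cG=\mu K\big(e(z)/z+z\,e(1/z)\big),\qquad
\det\cG=\kp^N(1-\beta^NX)(1-\delta^NX)=\mu^2K^2e(z)e(1/z).
\]
So the eigenvalues of $\cG$ are $\Lambda=\mu Ke(z)/z$ and $\Lambda B$.

Consider $p(X)=(X,-1)\,\cG^n\,(1,1)^T$ together with $y(X)=(1,-\beta^N)\,\cG^n\,(1,1)^T$. The column $(p,y)^T$ is
the first column of $\tilde\cG^{\,n+1}$, where $\tilde\cG$ is the product of the two factors of $\cG$ in the opposite
order. The matrix $\tilde\cG$ has the same eigenvalues as $\cG$, and its first column is $(X-1,\,1-\beta^N)^T$. It follows that
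\[
p=\Lambda^{n+1}\,\frac{(z^{-1}+\mu)-(z+\mu)B^{n+1}}{z^{-1}-z},\qquad
y=(1-\beta^N)\,\Lambda^{n+1}\,\frac{1-B^{n+1}}{\mu K(1-s_1s_2)(z^{-1}-z)} .
\]
Indeed, both sides satisfy the Cayley--Hamilton recursion in $n$, and they agree for $n=-1$ and $n=0$.

The function $\Theta(z)=B(z)^{n+1}z(z+\mu)/(1+\mu z)$ is a Blaschke product of degree $2n+4$. So the equation $\Theta=1$ has $2n+4$
distinct roots, all on the unit circle. Two of them are $\pm1$. The others form $n+1$ conjugate pairs and give
$n+1$ distinct zeros of $p$ in the interval $(K(1-\mu)^2,K(1+\mu)^2)$. Since $\det\cG\ne0$ on the unit circle, the chain is regular.

At a zero of $p$ we have $y(X_i)=(1-\beta^NX_i)q(X_i)$. Also
$1-\beta^N=\mu(1-s_1s_2)/(\mu+s_1)\neq0$. So, up to a common nonzero factor, the weights \eqref{w} are the residues at $X=X_i$ of
\[
\frac{\chi_n(z)}{(e(z)e(1/z))^k},\qquad\mbox{where}\quad
\chi_n(z)=\frac{z}{1+\mu z}\cdot\frac{1-B(z)^{n+1}}{1-\Theta(z)}\ \propto\ \frac{y(X)}{p(X)} .
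\]
Fix $\rho$ with $\max(\mu,|s_1|,|s_2|)<\rho<1$, and let $\eta=\max_{|z|=\rho}|B(z)|<1$. The circle $|z|=\rho$ is mapped
to an ellipse that encloses all $X_j$. Inside it, $X^\al$ and $1/(e(z)e(1/z))$ are analytic functions of $X$. For $0\le\al\le1$ define a
bilinear form on polynomials of degree less than $k$ by
\[
H_n^\al(P,Q)=\frac1{2\pi{\rm i}}\oint_{|z|=\rho}
\frac{P(X)Q(X)\,X^\al\,\chi_n(z)}{(e(z)e(1/z))^k}\,\frac{1-z^2}{z^2}\,dz .
\]
Since $dX=-\mu K(1-z^2)z^{-2}dz$, Theorem~\ref{th2} and the residue theorem give
\begin{equation}\label{HH}
\big\langle(\bu_0^{-1}\bu_k)^r\big\rangle=\det H_n^{r/N}\big/\det H_n^0 ,
\end{equation}
with both determinants taken in the same basis.

{\it Step 2: removing the right boundary.} Let $H_\infty^\al$ be the same form with $\chi_n$ replaced by
$\chi_\infty=z/(1+\mu z)$. We move the contour to $z=e^{{\rm i}\vartheta}$ and symmetrize in $\vartheta$. This gives
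\[
H_\infty^\al(P,Q)=\frac{2K^\al}{\pi}\int_0^\pi PQ\,\phi\,\sin^2\vartheta\,d\vartheta,\qquad
\phi=|1+\mu z|^{2\al-2}\,|e(z)|^{-2k} .
\]
This form is positive definite on real polynomials. Let $P_1,\ldots,P_k$ be a real orthonormal basis for it.
All constants below are independent of $k$ and $n$.

For $\deg P<k$, the function $\hat P(z)=(1-z^2)z^kP(X)/e(z)^k$ is analytic in the closed unit disc. The square of its $L^2$ norm on
the unit circle is at most ${\rm const}\cdot H^\al_\infty(P,\bar P)$. By the Cauchy formula, the functionals $P\mapsto\hat P(z)$ with $|z|=\rho$
therefore have bounded norms. In other words, $\sum_l|\hat P_l(z)|^2\le{\rm const}$ on this circle.

On the same circle $|\Theta|\le\rho|B|^{n+1}$, so $|\chi_n-\chi_\infty|\le{\rm const}\cdot|B|^{n+1}$. Since
$(e(z)e(1/z))^{-k}=z^{2k}e(z)^{-2k}B^{-k}$, we obtain
\[
(H_n^\al-H_\infty^\al)(P_l,P_m)=\oint_{|z|=\rho}\hat P_l(z)\hat P_m(z)\,E(z)\,dz,\qquad
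|E(z)|\le{\rm const}\cdot\eta^{n-k},
\]
where $E$ does not depend on $l$ and $m$. This matrix is an integral of matrices of rank one, and its trace norm is $O(\eta^{n-k})$. Hence
\begin{equation}\label{Hn}
\det H_n^\al=\big(1+O(\eta^{n-k})\big)\det H_\infty^\al .
\end{equation}

{\it Step 3: removing the left boundary.} In the basis $\sin l\vartheta/\sin\vartheta$, $l=1,\ldots,k$, we have
$\det H_\infty^\al=K^{k\al}\det(\phi_{l-m}-\phi_{l+m})_{l,m=1}^k$, where $\phi_j$ are the Fourier coefficients of $\phi$.

We use an identity of Basor and Ehrhardt (\cite{BE}, Propositions 3.3 and 4.1, case III). Let
$\phi(z)=\phi_+(z)\phi_+(1/z)$, where $\log\phi_+(z)=\sum_{j\ge1}\ell_jz^j$ is analytic in the closed unit disc, and
let $\psi(z)=\phi_+(1/z)/\phi_+(z)$. Then
\begin{equation}\label{BE}
\det(\phi_{l-m}-\phi_{l+m})_{l,m=1}^k=
\exp\Big(\frac12\sum_{j\ge1}j\ell_j^2-\sum_{j\ge1}\ell_{2j}\Big)\,\det\big(1-(\psi_{l+m})_{l,m>k}\big).
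\end{equation}
The identity is exact, so it applies although our symbol depends on $k$. In our case $\phi_+=(1+\mu z)^{\al-1}e(z)^{-k}$, and
\[
j\ell_j=(1-\al)(-\mu)^j+k(s_1^j+s_2^j),\qquad
\psi(z)=\Big(\frac{1+\mu/z}{1+\mu z}\Big)^{\al-1}z^{2k}B(1/z)^k .
\]
Integration over $|z|=1/\rho$ gives $|\psi_j|\le{\rm const}\cdot\eta^k\rho^{\,j-2k}$. So the last determinant in \eqref{BE} is
$1+O(\eta^k)$. Up to terms independent of $\al$, the exponent in \eqref{BE} equals
\[
\Big(-\frac{(1-\al)^2}2+\frac{1-\al}2\Big)\log(1-\mu^2)+k(1-\al)\log K .
\]
The $\al$-dependent part of the last term cancels the prefactor $K^{k\al}$. Thus
\[
\det H_\infty^\al\big/\det H_\infty^0=(1-\mu^2)^{\al(1-\al)/2}\big(1+O(\eta^k)\big).
\]
Together with \eqref{HH} and \eqref{Hn}, this proves \eqref{op}. \QED

\section{Magnetization of the Ising-like $\ZN$-model}

In this section $b_k=d_k=0$. The coefficient of $\lm$ in $-\bt(\lm)$ is Baxter's Hamiltonian \cite{BaxInv,BaxterZN}
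\[
{\bf H}=-\sum_{j=1}^{n+1}g_j\,\bu_{j-1}^{-1}\bu_j-\sum_{j=1}^n\kp_j\bv_j ,
\]
with eigenvalues $-\sum_jx_j$. Each eigenstate determines an $N$th root $\cJ_\bs^{1/N}$ of the Jacobi matrix \eqref{J}, obtained by
replacing the eigenvalue $X_j$ with $x_j=\ve_j\om^{\sigma_j}$. In this notation Theorem~\ref{th2} reads
\begin{equation}\label{minor}
\big\langle(\bu_0^{-1}\bu_k)^r\big\rangle_\bs=(g_1\cdots g_k)^{-r}\,
\det\Big(\big(\cJ_\bs^{\,r/N}\big)_{lm}\Big)_{l,m=1}^k .
\end{equation}
To see this, let ${\bf e}_j$ be the standard basis vectors. The polynomial $R_k$ is now constant. By \eqref{weyl}, the two Hankel matrices in \eqref{main} have,
up to this constant, the entries $(\cJ^l{\bf e}_1)^T\cJ_\bs^{r/N}(\cJ^m{\bf e}_1)$ and $(\cJ^l{\bf e}_1)^T(\cJ^m{\bf e}_1)$.
The vectors $\cJ^l{\bf e}_1$, $0\le l<k$, are related to ${\bf e}_1,\ldots,{\bf e}_k$ by an invertible triangular matrix, which cancels in the ratio.

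For $N=2$, determinants of this kind come from Wick's theorem \cite{LSM}. Formula \eqref{minor} provides the counterpart, for the
one-point functions of free parafermions, of the Wick determinants discussed in \cite{LHBZ}.

Now let $g_j=1$ and $\kp_j=\kp>0$. The matrix $\cJ$ is positive definite with simple spectrum, so the chain is regular. The ground state,
whose energy has the least real part, has all $x_j>0$. For $1\le r\le N-1$ put $\al=r/N$ and $\mu=\kp^{N/2}$, and let
\[
{\cal M}_k(\kp)=\lim_{n\to\infty}\big\langle(\bu_0^{-1}\bu_k)^r\big\rangle
\]
be the ground state magnetization at distance $k$ from the fixed spin.

\begin{theorem}\label{th4}
The limit exists for every $\kp>0$ and equals
\begin{equation}\label{prof}
{\cal M}_k(\kp)=\det\left(\frac2\pi\int_0^\pi
\frac{\sin l\vartheta\,\sin m\vartheta\;d\vartheta}{(1+2\mu\cos\vartheta+\mu^2)^{1-\al}}\right)_{l,m=1}^k .
\end{equation}
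It satisfies ${\cal M}_k(\kp)=\kp^{-(N-r)k}{\cal M}_k(1/\kp)$. At the critical point,
\begin{equation}\label{crit}
{\cal M}_k(1)=4^{k\al}\prod_{j=0}^{k-1}
\frac{\Gamma(j+\al+\frac12)\,\Gamma(k+j+1)}{\Gamma(j+\frac12)\,\Gamma(k+j+\al+1)} .
\end{equation}
As $k\to\infty$,
\begin{equation}\label{asym}
{\cal M}_k(\kp)\sim\begin{cases}
(1-\kp^N)^{r(N-r)/2N^2},&\kp<1,\\[2mm]
\dfrac{(2\pi)^{\al/2}\,G(\frac12)}{2^{\al^2/2}\,G(\al+\frac12)}\;k^{-r(N-r)/2N^2},&\kp=1,\\[4mm]
(1-\kp^{-N})^{r(N-r)/2N^2}\,\kp^{-(N-r)k},&\kp>1 .
\end{cases}
\end{equation}
Here $\Gamma$ and $G$ are the Euler and Barnes functions.
\end{theorem}

\Proof The matrix $\cJ$ is a truncation of the bounded half-infinite Jacobi matrix with diagonal
$1,1+\mu^2,1+\mu^2,\ldots$ and off-diagonal entries $\mu$. Each moment of the measure with masses $q(X_i)/p'(X_i)$ stabilizes
as $n\to\infty$, and the supports lie in a fixed bounded subset of $[0,\infty)$. So these measures converge weakly to the spectral measure of the
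half-infinite matrix, and the entries of both determinants in \eqref{main} converge.

With $X=(1+\mu z)(1+\mu/z)$ and $|z|<1$, the continued fraction for the Stieltjes transform of the limit measure sums to
\[
\frac1{X-1-\mu z}=\frac{z}{\mu(1+\mu z)} .
\]
Hence this measure is $\frac2\pi X^{-1}\sin^2\vartheta\,d\vartheta$ on $X=1+2\mu\cos\vartheta+\mu^2$, $0<\vartheta<\pi$, together with an
atom at $X=0$ when $\mu>1$. Its monic orthogonal polynomial of degree $l$ has squared norm $\mu^{2l}$. So the denominator
in \eqref{main} is $\mu^{k(k-1)}$, apart from the constant $R_k$. The atom does not contribute to the numerator, because $\al>0$. In the numerator we replace
$X^{l-1}$ by the monic polynomial $\mu^{l-1}\sin l\vartheta/\sin\vartheta$ and obtain \eqref{prof}.

Extracting the factor $\mu^{2\al-2}=\kp^{r-N}$ from each entry of \eqref{prof} gives the relation between $\kp$ and $1/\kp$.
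The first line of \eqref{asym} is Theorem~\ref{th3} at $s_1=s_2=0$. The third line follows from the first by this relation.

At $\kp=1$ put $X=4t$. The measure becomes proportional to $t^{-1/2}(1-t)^{1/2}dt$ on $[0,1]$. By Heine's formula, the two
Hankel determinants are proportional to Selberg integrals (\cite{AAR}, Theorem~8.1.1),
\[
\int_{[0,1]^k}\prod_{i<j}(t_i-t_j)^2\prod_{i}t_i^{a-1}(1-t_i)^{b-1}dt_i
=\prod_{j=0}^{k-1}\frac{\Gamma(a+j)\Gamma(b+j)\Gamma(j+2)}{\Gamma(a+b+k+j-1)} .
\]
Here $b=3/2$, with $a=\al+1/2$ in the numerator and $a=1/2$ in the denominator. This gives \eqref{crit}, or equivalently
\[
{\cal M}_k(1)=4^{k\al}\,\frac{G(\frac12)}{G(\al+\frac12)}\cdot\frac{G(k+\al+\frac12)}{G(k+\frac12)}\cdot
\frac{G(k+\al+1)}{G(k+1)}\cdot\frac{G(2k+1)}{G(2k+\al+1)} .
\]
The second line of \eqref{asym} now follows from the standard expansion
\[
\log\frac{G(x+1+a)}{G(x+1)}=a(x\log x-x)+\frac{a^2}2\log x+\frac a2\log2\pi+o(1),\qquad x\to+\infty .
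\]
\QED

For $N=2$ and $r=1$, formula \eqref{asym} gives the familiar magnetization $(1-\kp^2)^{1/8}$ and the critical profile $k^{-1/8}$ of the Ising chain.
For general $N$ and $\kp<1$, the product of the limits at $r=1$ and $r=N-1$ is $(1-\kp^N)^{(N-1)/N^2}$. This is the value observed in \cite{LB} for the
long-distance correlation on a ring. Our proof concerns fixed boundary spins and does not cover the periodic chain.
The distinction matters for $N>2$ \cite{AB}: the ordered phase found numerically in \cite{LB} ends before $\kp=1$, whereas by Theorem~\ref{th4}
the chain with fixed boundary spins is ordered for all $0<\kp<1$.

Theorem~\ref{th1} also expresses the off-diagonal matrix elements, and hence the correlations of several spins, as finite
multiple sums. In these sums the subsets $I_1,\ldots,I_N$ need not coincide, and their evaluation in closed form remains an open problem.

\end{document}
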